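# A short proof of the square root law for covert communication over Gaussian channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bash, Goeckel and Towsley proved that order $\sqrt n$ bits, and no more, can be sent reliably and undetectably in $n$ uses of a Gaussian channel. We give a short, self-contained proof that uses no entropy, relative entropy, random codebook or coding theorem. Alice transmits the graph of a polynomial, hidden by a one-time pad. A single Cauchy–Schwarz inequality shows both that the warden cannot detect this signal and that the receiver cannot decode too many low-energy codewords. The same construction gives bounded peak power, exponentially small maximal error and a short key.

## 1. The theorem

Throughout, $G$ is a standard Gaussian vector in $\mathbb R^n$, independent of everything else, and $|\cdot|$ is the Euclidean norm.

Alice has a message $W$, uniform on $2^k$ values. She shares with Bob a secret key $K$, independent of $W$, with any distribution. Any private randomness they use can be included in $K$. She sends $X=x_W\in\mathbb R^n$, where the codewords $x_w$ depend on $K$. Bob forms an estimate $\hat W$ from $K$ and $X+\sigma_bG$. His error probability is $P_e=\mathbb P(\hat W\ne W)$.

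The warden, Willie, knows the scheme but not $K$. He observes $Z=\sigma_wG$ if Alice is silent and $Z=X+\sigma_wG$ if she transmits. A *test* is a measurable function $T:\mathbb R^n\to[0,1]$ giving his probability of raising an alarm. Its false-alarm and missed-detection probabilities are
$$\alpha=\mathbb E\,T(\sigma_wG),\qquad \beta=1-\mathbb E\,T(X+\sigma_wG).$$

**Square root law** (Bash, Goeckel and Towsley [1]). *Fix $\sigma_b,\sigma_w,\epsilon>0$ and let $n\to\infty$.*

1. *Without knowing $\sigma_w$, Alice can send any $k=o(\sqrt n)$ bits so that $P_e\to0$ and, for large $n$, every test has $\alpha+\beta\ge1-\epsilon$.*
2. *If she knows a bound $\sigma_w\ge\hat\sigma_w>0$, she can do the same with some $k=\Theta(\sqrt n)$.*
3. *If $k=\omega(\sqrt n)$, then, whatever the key, either $P_e\not\to0$ or Willie has tests with $\alpha+\beta\to0$.*

We prove a finite-length version in which both directions are governed by
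$$\theta=\frac{\sigma_b^2}{\sigma_w^2}\cdot\frac{k}{\sqrt n}.$$

**Theorem 1.**

**(A)** *Let $1\le k\le\frac18\sqrt n\log_2(n/4)$. There is an explicit code, depending only on $n,k,\sigma_b$, whose error probability is at most $(2/e)^k$ for every message and every key. For every message, every $\sigma_w>0$ and every test,*
$$\alpha+\beta\ge1-16\,\theta .$$
*The code has peak power at most $16\sigma_b^2k/\sqrt n$ and uses at most $\sqrt n\log_2(2\sqrt n)$ key bits.*

**(B)** *For every code with $k\ge1$ and any key, the test that raises an alarm when $|Z|^2>n\sigma_w^2+\sigma_b^2k/4$ satisfies*
$$\alpha+\beta\le P_e+\frac{64}{\theta^2}+\frac{32}{\theta\sqrt n}+2e^{-k/11}.$$

**Theorem 1 implies the square root law.** The upper limit on $k$ in (A) holds for large $n$ whenever $k=O(\sqrt n)$.

For part 1, append zeros to the message if necessary, so that $k\to\infty$ while still $k=o(\sqrt n)$. This is allowed because (A) holds for each message. The code does not depend on $\sigma_w$, and $\theta\to0$ for every $\sigma_w>0$.

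For part 2, take $k=\lfloor\epsilon\hat\sigma_w^2\sqrt n/(16\sigma_b^2)\rfloor$, so that $16\theta\le\epsilon$. To meet a peak power limit $b$ as well, replace $\epsilon\hat\sigma_w^2$ by $\min(\epsilon\hat\sigma_w^2,b)$.

For part 3, both $\theta$ and $k$ tend to infinity, so (B) gives $\alpha+\beta\le P_e+o(1)$. ∎

## 2. Previous work and what is new

**Known results.** After [1], Wang, Wornell and Zheng [2] found the optimal constant under a relative-entropy constraint. Bloch [3] used channel resolvability to reduce the key to $O(\sqrt n)$ bits. Zhang, Bloch, Bakshi and Jaggi [4] found the optimal Gaussian constant for the criterion $\alpha+\beta\ge1-\epsilon$, using random coding and resolvability. Ahmadi, Deppe, Bash and Jorswieck [5] give a recent treatment under relative entropy. Converses under relative entropy do not imply part 3, since a rare, very strong codeword can make the relative entropy large while barely changing $\alpha+\beta$.

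The shortest earlier route to all three parts that I know is the proof in [1], with its first Taylor expansion replaced by $\rho-\ln(1+\rho)\le\rho^2/2$, as in [2, 5]. That route uses an entire real-valued random codebook as the key, and bounds only the average error. For bounded peak power and a finite key, [1] gives a second construction.

**What is new.** The contribution is the proof of Theorem 1. It replaces three of the four steps of the earlier argument, two of them by the same lemma.

| Step | In [1] | Here |
|---|---|---|
| Bob can decode | Random Gaussian codebook and a chi-squared integral; a cited random-coding exponent for bounded peak power | Distinct polynomials rarely agree |
| Willie cannot detect | Relative entropy, its chain rule and Pinsker's inequality; a sixth-order expansion under an integral for bounded peak power | Lemma 2 |
| Weak codewords cannot be decoded | A subcode, Fano's inequality and the cited converse to the Gaussian coding theorem | Lemma 2 again |
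| Strong codewords are detected | Chebyshev's inequality | The same |

The square root law does not specify constants, and I have not optimized them. The factor $1/16$ in part 2 is smaller than those obtained in [1, 4].

**Credit for the ingredients.** Lemma 2 is the classical second-moment method of signal detection, associated with Ingster; see [6, 7]. Its use against Bob is a Cauchy–Schwarz case of Arimoto's converse argument [8]. The energy detector and its analysis are from [1].

Graphs of Reed–Solomon polynomials were used as sparse codewords by Kautz and Singleton [9]. Bash et al. [10] combined pulse-position modulation, a Reed–Solomon code and a secret pad in a covert optical experiment. Bloch and Guha [11] proved that pulse-position modulation with a random outer code is optimal on discrete channels. Kadampot, Tahmasbi and Bloch [12] noted that Reed–Solomon codes have the right scaling there but are too inflexible in length, and used multilevel codes instead.

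The observation behind our construction is that on a Gaussian channel the pulse amplitude supplies the missing flexibility, and minimum distance alone then gives order $\sqrt n$.

## 3. One inequality

We use the identity $\mathbb E\,e^{\langle y,G\rangle}=e^{|y|^2/2}$. By Markov's inequality it gives the usual tail bound $\mathbb P(G_1\ge s)\le e^{-s^2/2}$ for $s\ge0$.

**Lemma 2.** *Let $X$ be a bounded random vector in $\mathbb R^n$ and $X'$ an independent copy. Let $\sigma>0$, let $T:\mathbb R^n\to[0,1]$ be measurable, and put $p=\mathbb E\,T(\sigma G)$. Then*
$$\mathbb E\,T(X+\sigma G)\le p+\sqrt{p\,\big(\mathbb E\,e^{\langle X,X'\rangle/\sigma^2}-1\big)} .$$

*Proof.* By scaling, assume $\sigma=1$. The density of $x+G$ relative to that of $G$ is $L_x(z)=e^{\langle x,z\rangle-|x|^2/2}$, and
$$\mathbb E\,L_x(G)L_y(G)=e^{(|x+y|^2-|x|^2-|y|^2)/2}=e^{\langle x,y\rangle}.$$
The relative density of $X+G$ is $L(z)=\mathbb E\,L_X(z)$. So $L(G)$ has mean $1$ and variance $\mathbb E\,e^{\langle X,X'\rangle}-1$. Now apply Cauchy–Schwarz, with $T^2\le T$, to
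$$\mathbb E\,T(X+G)-p=\mathbb E\big[T(G)\,(L(G)-1)\big].\qquad∎$$

## 4. Achievability: proof of (A)

Alice will send about $\sqrt n$ pulses at secret times. Two independent such signals collide once on average, so by Lemma 2 the pulses can have a small constant amplitude. Bob, who knows the key, then receives energy of order $\sqrt n$.

**The code.** Let $q$ be the power of two with $\sqrt n/2<q\le\sqrt n$, and let $F$ be the field with $q$ elements. Label $q^2$ of the channel uses by pairs $(u,v)\in F^2$, meaning slot $v$ of frame $u$. Let $\delta_{u,v}$ be the corresponding unit vectors.

The hypothesis on $k$ gives $q\ge2$ and $2^k\le q^{q/2}$. So we can assign distinct polynomials $f_w$ over $F$, of degree less than $q/2$, to the messages $w$ by reading their bits as coefficients.

The key consists of shifts $R_u\in F$ and signs $S_u\in\{\pm1\}$ for $u\in F$, all uniform and independent. Alice sends one pulse in each frame:
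$$x_w=a\sum_{u\in F}S_u\,\delta_{u,\;f_w(u)+R_u},\qquad a^2=\frac{8\sigma_b^2k}{q}.$$
The key has $q\log_2(2q)$ bits and the peak power is $a^2\le16\sigma_b^2k/\sqrt n$, as claimed.

**Bob can decode.** Fix the key and the message $w$. Bob chooses the codeword nearest to his observation.

For $w'\ne w$, the polynomial $f_w-f_{w'}$ has fewer than $q/2$ roots. So $x_w$ and $x_{w'}$ use different slots in at least $q/2$ frames, and their distance $d$ satisfies
$$d^2\ge 2a^2\cdot\frac q2=8\sigma_b^2k.$$
Bob can choose $w'$ only if the noise component in the direction of $x_{w'}-x_w$ is at least $d/2$. This has probability at most $e^{-d^2/(8\sigma_b^2)}\le e^{-k}$. Summing over $w'$ bounds his error by $(2/e)^k$.

**Willie cannot detect.** Put $t=a^2/\sigma_w^2\le16\theta$. We show that $\alpha+\beta\ge1-t$, for which we may assume $t\le1$.

Fix the message, and let $X,X'$ be its codewords under independent keys. The frames contribute independently to $\langle X,X'\rangle$. Each contributes $0$ unless its two pulses collide. A collision has probability $1/q$ and contributes $\pm a^2$ with a uniform sign. Hence
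$$\mathbb E\,e^{\langle X,X'\rangle/\sigma_w^2}=\Big(1+\frac{\cosh t-1}{q}\Big)^{q}\le e^{\cosh t-1}\le1+t^2. \tag{1}$$
For the last step, $h(t)=e^{\cosh t-1}-1$ is a power series in $t^2$ with nonnegative coefficients and no constant term. Thus $h(t)\le t^2h(1)$, and $h(1)<0.73$.

Lemma 2, with $p=\alpha\le1$, now gives $1-\beta\le\alpha+t$. ∎

## 5. Converse: proof of (B)

Put $\lambda=\sigma_b^2k/2$. Call a codeword $x$ *weak* if $|x|^2\le\lambda$, and *strong* otherwise.

**Bob rarely decodes a weak codeword.** Fix the key. Let $p_w$ be the probability that Bob outputs $w$ when he observes pure noise, so that $\sum_wp_w\le1$.

Suppose $x_w$ is weak. Apply Lemma 2 to the constant vector $x_w$, with $T$ the indicator that Bob outputs $w$. It shows that he decodes $w$ correctly with probability at most
$$p_w+\sqrt{p_w\,e^{k/2}}\le2e^{k/4}\sqrt{p_w}.$$
By concavity, the average of $\sqrt{p_w}$ over all $2^k$ messages is at most $2^{-k/2}$. Averaging over messages and then keys gives
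$$\mathbb P(X\text{ weak},\ \hat W=W)\le2e^{k/4}2^{-k/2}\le2e^{-k/11}.$$
Therefore
$$\mathbb P(X\text{ weak})\le P_e+2e^{-k/11}. \tag{2}$$

**Willie detects a strong codeword.** His test raises an alarm when $|Z|^2-n\sigma_w^2>\lambda/2$. If the input is $x$, then
$$|Z|^2-n\sigma_w^2=|x|^2+2\sigma_w\langle x,G\rangle+\sigma_w^2\big(|G|^2-n\big).$$
The two random terms have mean zero, and they are uncorrelated because their product is odd in $G$. So the statistic has mean $|x|^2$ and variance $4\sigma_w^2|x|^2+2n\sigma_w^4$.

We apply Chebyshev's inequality twice, using $\lambda/\sigma_w^2=\theta\sqrt n/2$. For $x=0$ it gives
$$\alpha\le\frac{8n\sigma_w^4}{\lambda^2}=\frac{32}{\theta^2}.$$
For a strong $x$, a miss requires a deviation of at least $|x|^2/2$ from the mean. This has probability at most
$$\frac{16\sigma_w^2}{|x|^2}+\frac{8n\sigma_w^4}{|x|^4}\le\frac{32}{\theta\sqrt n}+\frac{32}{\theta^2}.$$
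Hence
$$\alpha+\beta\le\mathbb P(X\text{ weak})+\frac{64}{\theta^2}+\frac{32}{\theta\sqrt n},$$
and (2) gives (B). ∎

This completes the proof of the square root law.

## 6. Two complements

Neither is needed for the proof above.

**A key of $3\sqrt n$ bits.** The authors of [1] asked whether a key linear in the message length suffices. This was settled by random coding and resolvability [3, 4]. For $k=\Theta(\sqrt n)$, a small change to our code gives an explicit solution.

Keep the signs, but take $R_u=r(u)$, where $r$ is a uniformly random polynomial of degree less than $D=\lceil q/\log_2q\rceil$. The key now has $q+D\log_2q\le3\sqrt n$ bits. Bob's bound is unchanged, since it held for every key.

For a fixed message, two independent codewords collide exactly in the frames where the uniform polynomial $r-r'$ vanishes. Let $J$ be the number of these frames. By interpolation, $r-r'$ vanishes on a given set of $j$ points with probability $q^{-\min(j,D)}\le q^{-j}+2^{-q}$.

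Put $c=\cosh t-1$. For $t\le1$, averaging over the signs and expanding gives
$$\mathbb E\,e^{\langle X,X'\rangle/\sigma_w^2}=\mathbb E\,(1+c)^J\le\sum_{j=0}^q\binom qj c^j\big(q^{-j}+2^{-q}\big)=\Big(1+\frac cq\Big)^q+\Big(\frac{\cosh t}{2}\Big)^q.$$
By (1), this is at most $1+t^2+(0.78)^q$. Lemma 2 then gives
$$\alpha+\beta\ge1-16\theta-(0.9)^q$$
for every message and every test. For $t>1$ this bound is trivial.

**The trade-off in (B) is sharp.** The coefficient of $P_e$ cannot be reduced. Let Alice send $0$ for a fraction $p$ of the messages, and codewords far from $0$ and from each other for the rest. Then $P_e\le p+o(1)$, while every test has $\alpha+\beta\ge\alpha+p(1-\alpha)\ge p$.
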